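\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hol}{Hol}
\newcommand{\F}{\mathbf F}
\newcommand{\op}{\mathrm{op}}

\title{A Short Disproof of Byott's Conjecture for Finite Skew Braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Di Matteo, Ferrara and Trombetti found a finite skew brace whose additive group
is soluble and whose multiplicative group maps onto $\PSL_2(7)$. We give a
short proof of their theorem, starting from a soluble transitive group of
degree $168$ that is normalized by a regular copy of $\PSL_2(7)$.
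\end{abstract}

\noindent{\small\textit{Mathematics Subject Classification (2020).}
16T25, 20D10, 20B35, 12F10.\par}
\smallskip
\noindent{\small\textit{Keywords.} Skew brace, holomorph, regular subgroup,
wreath product, soluble group.\par}

\section{Introduction}

Can the holomorph $\Hol(N)=N\rtimes\Aut(N)$ of a finite soluble group $N$
contain an insoluble regular subgroup? The negative answer became known as
Byott's conjecture \cite{Byott2015,Byott2024}; the question is also
\cite[Problem~2.46]{Vendramin} and \cite[Problem~19.90(c)]{Kourovka}. In July
2026, Di Matteo, Ferrara and Trombetti \cite{DFT} showed that such a subgroup
exists. The purpose of this note is to prove their theorem in a simpler way.

Two translations of the question are relevant here. By a theorem of Greither
and Pareigis \cite{GP}, the Hopf--Galois structures on a Galois extension with
group $L$ correspond to the regular subgroups of $\Sym(L)$ normalized by the
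left translations of $L$. In these terms, the conjecture says that if one of
these subgroups is soluble, then so is $L$. For the second translation, recall
from \cite{GV} that two group laws $+$ and $\circ$ on a set $B$, neither of
them assumed commutative, form a \emph{skew brace} when
\begin{equation}\label{eq:brace}
 a\circ(b+c)=(a\circ b)-a+(a\circ c)\qquad(a,b,c\in B).
\end{equation}
The maps $b\mapsto a\circ b$ then make up a regular subgroup of $\Hol(B,+)$
isomorphic to $(B,\circ)$, and all regular subgroups arise in this way. So the
conjecture says that, for finite $B$, solubility passes from $(B,+)$ to
$(B,\circ)$.

This implication is true if $(B,+)$ is nilpotent \cite{Byott2015,SV}, if $B$ is
two-sided \cite{Nasybullov}, if $|B|$ is cube-free or at most $2000$ \cite{TQ},
and if $|B|$ is prime to $3$ \cite{GN}. After the counterexample had appeared,
Damele \cite{Damele} proved it whenever $(B,+)$ has nilpotent derived subgroup.
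Byott \cite{Byott2024} studied the wider problem in which regular subgroups are
replaced by transitive subgroups with soluble point stabilizers. There an
insoluble example is available, namely $\GL_3(2)$ in its transitive affine
action on $\F_2^3$, where the stabilizers have order $21$.

The proof in \cite{DFT}, which is the only earlier one known to us, starts from
this action. It tabulates a transversal and two induced cocycles, combines them
into a non-abelian cocycle, passes to an opposite group, and extends the
cocycle to a bijective one by parametrizing the cosets of a subgroup. We keep
the affine action and the additive group of \cite{DFT}, and replace the rest by
two observations. The first is that the regularity in the condition of Greither
and Pareigis can be dropped: every \emph{transitive} subgroup of $\Sym(L)$
normalized by the left translations is the additive group of a skew brace whose
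multiplicative group maps onto $L$ (Theorem~\ref{thm:brace}). The second is
that, for $L=\PSL_2(7)$, a wreath product supplies a soluble subgroup of this
kind (Proposition~\ref{prop:N}). No cocycle has to be computed, and the only
numerical check concerns one involution on eight points.

The tools are classical. Lemma~\ref{lem:affine} is well known, and its proof
uses the labelling of the projective line found in Brown and Loehr \cite{BL}.
Lemma~\ref{lem:wreath} is the monomial representation that underlies the
transfer \cite[Chapter~IV, \S1]{Huppert}. Theorem~\ref{thm:brace} is an
instance of the link between skew braces and triply factorized groups
\cite{BEPP,SV}; for a regular subgroup, it is the usual passage from
Hopf--Galois structures to skew braces \cite[Appendix~A]{SV}. All three are
proved below.

The field of order $q$ is denoted by $\F_q$, and permutations are composed from
right to left. As $2$ has order $3$ in $\F_7^\times$, the power $2^k\in\F_7$
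makes sense for $k\in\F_3$. Let $E=\F_2^3$, let $P\simeq\F_7^8$ consist of all
functions $E\to\F_7$, and let $W\simeq\F_3^7$ consist of the functions
$E\to\F_3$ whose values add up to $0$. The group $N_0=P\rtimes(W\rtimes E)$ of
\cite{DFT} has the product $(p,w,e)(p',w',e')=(p'',w'',e+e')$, where
\begin{equation}\label{eq:N0}
 p''(x)=p(x)+2^{w(x)}p'(x+e),\qquad w''(x)=w(x)+w'(x+e).
\end{equation}
It is soluble, and inversion is an isomorphism from it to its opposite group
$N_0^{\op}$.

\bigskip
\noindent{\bf Main Theorem} (Di Matteo, Ferrara and Trombetti \cite{DFT})\quad
{\it There is a finite skew brace $(B,+,\circ)$ with the soluble additive group
$$
 (B,+)\simeq N_0^{\op}=
 \left(\F_7^{\,8}\rtimes(\F_3^{\,7}\rtimes\F_2^{\,3})\right)^{\op}
$$
and with a soluble normal subgroup $H$ of $(B,\circ)$ such that
$$
 (B,\circ)/H\simeq\PSL_2(7)\simeq\GL_3(2).
$$
Thus $(B,\circ)$ is insoluble, contrary to Byott's conjecture.}

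\section{Construction of the example}

Let $L=\PSL_2(7)$, viewed as a transitive group of permutations of the
projective line $\F_7\cup\{\infty\}$. We use only the following textbook facts
about it (see \cite[Chapter~II]{Huppert}). It is simple of order $168$, it is
generated by $r:z\mapsto z+1$ and $s:z\mapsto-1/z$, and the stabilizer $F$ of
$\infty$ consists of the maps $z\mapsto 2^kz+m$ with $m\in\F_7$ and $k\in\F_3$.
Writing $(m,k)$ for such a map, we have
\begin{equation}\label{eq:F}
 (m,k)(m',k')=(m+2^km',\,k+k').
\end{equation}

Regard $E$ as the additive group of $\F_8=\F_2(\zeta)$, where
$\zeta^3=\zeta+1$. Identify the projective line with $E$ by sending $z\in\F_7$
to $\zeta^z$ and $\infty$ to $0$. Then $L$ is a transitive subgroup of
$\Sym(E)$, and $F$ is the stabilizer of $0\in E$. Let $T\leq\Sym(E)$ be the
group of translations $\tau_e:x\mapsto x+e$, with $e\in E$.

\begin{lem}\label{lem:affine}
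The group $L$ acts on $E$ by $\F_2$-affine maps. Consequently $L$ normalizes
$T$, and $L\simeq\GL_3(2)$.
\end{lem}

\begin{proof}
The generator $r$ acts as multiplication by $\zeta$, which is linear. The
generator $s=(\infty\;0)(1\;6)(2\;3)(4\;5)$ acts on $E$ by
$$
 0\leftrightarrow1,\qquad
 \zeta\leftrightarrow\zeta^2+1,\qquad
 \zeta^2\leftrightarrow\zeta+1,\qquad
 \zeta^2+\zeta\leftrightarrow\zeta^2+\zeta+1.
$$
This is the linear map that fixes $1$ and exchanges $\zeta$ with $\zeta^2$,
followed by $\tau_1$. Hence all elements of $L$ are affine, and affine maps
normalize $T$. Taking linear parts gives a nontrivial homomorphism
$L\to\GL_3(2)$. It is an isomorphism, since $L$ is simple and both groups have
order $168$.
\end{proof}

We now consider permutations of the set $L$ itself. The group
$$
 C=\{a\in\Sym(L): a(hf)=a(h)f\ \text{ for all } h\in L,\ f\in F\}
$$
contains every left translation $\ell_g:h\mapsto gh$. For $x\in E$ choose any
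$t_x\in L$ with $t_x(0)=x$, taking $t_0$ to be the identity $1_L$. Then $L$ is
the disjoint union of the cosets $t_xF=\{g\in L:g(0)=x\}$.

\begin{lem}\label{lem:wreath}
The elements of $C$ correspond bijectively to the pairs formed by a function
$u:E\to F$ and a permutation $\sigma\in\Sym(E)$, by means of
$$
 [u,\sigma]:\ t_xf\longmapsto t_{\sigma(x)}\,u(\sigma(x))\,f
 \qquad(x\in E,\ f\in F).
$$
They multiply by the rule
\begin{equation}\label{eq:wreath}
 [u,\sigma][u',\sigma']=[u'',\sigma\sigma'],
 \qquad u''(y)=u(y)\,u'(\sigma^{-1}(y)).
\end{equation}
For $g\in L$, the second component of $\ell_g$ is $g$.
\end{lem}

\begin{proof}
The map $[u,\sigma]$ takes $t_xF$ bijectively onto $t_{\sigma(x)}F$ and
commutes with right multiplication by $F$, so it lies in $C$. Conversely, any
$a\in C$ permutes the cosets $t_xF$. Thus $a(t_x)=t_{\sigma(x)}u(\sigma(x))$
for unique $\sigma$ and $u$, and then $a=[u,\sigma]$. With
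$y=\sigma\sigma'(x)$, the product $[u,\sigma][u',\sigma']$ sends $t_x$ to
$t_y\,u(y)\,u'(\sigma'(x))$, which gives \eqref{eq:wreath}. Finally, $gt_x$
sends $0$ to $g(x)$, so $\ell_g(t_x)\in t_{g(x)}F$.
\end{proof}

Write a function $u:E\to F$ as $u=(p,w)$, with $p:E\to\F_7$ and $w:E\to\F_3$.
By \eqref{eq:F} and \eqref{eq:wreath}, the map
$$
 \Phi:C\longrightarrow\F_3\times\Sym(E),\qquad
 [(p,w),\sigma]\longmapsto\Bigl(\,\sum_{x\in E}w(x),\ \sigma\Bigr)
$$
is a homomorphism. Define
$$
 N=\Phi^{-1}(\{0\}\times T)=\{[(p,w),\tau_e]: p\in P,\ w\in W,\ e\in E\}.
$$

\begin{prop}\label{prop:N}
The group $N$ is isomorphic to $N_0$, is transitive on $L$, and is normalized
by $\ell_g$ for every $g\in L$.
\end{prop}

\begin{proof}
Since $\tau_e^{-1}(x)=x+e$, the product on $N$ given by \eqref{eq:F} and
\eqref{eq:wreath} is exactly \eqref{eq:N0}.

Given $e\in E$ and $f\in F$, let $u$ take the value $f$ at $e$, the value
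$f^{-1}$ at one other point, and the value $1_L$ elsewhere. Then $[u,\tau_e]$
belongs to $N$ and sends $1_L=t_0$ to $t_ef$. So $N$ is transitive.

By Lemma~\ref{lem:wreath}, $\Phi(\ell_g)$ lies in $\F_3\times L$, which
normalizes $\{0\}\times T$ by Lemma~\ref{lem:affine}. Therefore $\ell_g$
normalizes $N$.
\end{proof}

It remains to define the second operation. This step works for any group.

\begin{theo}\label{thm:brace}
Let $L$ be a group, and let $N$ be a transitive subgroup of $\Sym(L)$
normalized by all left translations $\ell_g$. For $a,b\in N$ put
$$
 \pi(a)=a^{-1}(1_L),\qquad a+b=ab,\qquad
 a\circ b=a\,\ell_{\pi(a)}\,b\,\ell_{\pi(a)}^{-1}.
$$
Then $(N,+,\circ)$ is a skew brace and $\pi:(N,\circ)\to L$ is a surjective
homomorphism. Its kernel is the stabilizer $H$ of $1_L$ in $N$, and the two
operations agree on $H$.
\end{theo}

\begin{proof}
Form the semidirect product $N\rtimes L$, with
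$(a,g)(b,h)=(a\,\ell_gb\ell_g^{-1},gh)$. It acts on the set $L$ through the
homomorphism $(a,g)\mapsto a\ell_g$. The pair $(a,g)$ sends $1_L$ to $a(g)$, so
the stabilizer of $1_L$ is the subgroup
$$
 G=\{(a,\pi(a)):a\in N\}.
$$
In this subgroup,
$$
 (a,\pi(a))\,(b,\pi(b))=(a\circ b,\ \pi(a)\pi(b)).
$$
Hence $(N,\circ)$ is a group isomorphic to $G$, and
$\pi(a\circ b)=\pi(a)\pi(b)$. The map $\pi$ is onto because $N$ is transitive.
By definition its kernel is $H$, and $a\circ b=ab$ whenever $a\in H$. Lastly,
conjugation by $\ell_{\pi(a)}$ preserves products, so
$a\circ(bc)=(a\circ b)\,a^{-1}(a\circ c)$, which is \eqref{eq:brace}.
\end{proof}

Apply Theorem~\ref{thm:brace} to $L=\PSL_2(7)$ and the group $N$ of
Proposition~\ref{prop:N}, and call the resulting skew brace $B$. Then
$(B,+)\simeq N_0\simeq N_0^{\op}$. The normal subgroup $H$ of $(B,\circ)$ is
soluble, because $(H,\circ)=(H,+)$ is a subgroup of $(B,+)$. The quotient
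$(B,\circ)/H$ is isomorphic to $L$, and $L\simeq\GL_3(2)$ by
Lemma~\ref{lem:affine}. The proof of the Main Theorem is complete. In the
language of holomorphs, the maps $b\mapsto a\circ b$ form an insoluble regular
subgroup of $\Hol(N)$.

\medskip
We close with two remarks, neither of which is needed for the Main Theorem.
First, the multiplicative group splits over $H$, as it does in \cite{DFT}. For
$g\in L$ with linear part $\bar g$, put $d_g=[(0,0),\bar g]$. The map
$g\mapsto d_g$ is a homomorphism, and each $d_g$ fixes $1_L$. As $L$ is
perfect, $\Phi(\ell_g)=(0,g)$, and so $a_g=d_g\ell_g^{-1}$ lies in $N$. Now
$\pi(a_g)=g$ and $a_g\circ a_h=d_gd_h\ell_h^{-1}\ell_g^{-1}=a_{gh}$, so the
elements $a_g$ form a complement to $H$. Their additive inverses play the role
of the cocycle values $c_g$ computed in \cite{DFT}.

Second, every solution of the wider problem of \cite{Byott2024} leads to a
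counterexample in the same way. Let $E$ be any finite soluble group, let $T$ be
its group of left translations, and let $L\leq\Hol(E)$ be insoluble and
transitive, with soluble stabilizer $F$ of the identity.
Lemma~\ref{lem:wreath} holds with the same proof. The elements $[u,\sigma]$
with $\sigma\in T$ form a transitive subgroup of $\Sym(L)$ isomorphic to the
regular wreath product $F\wr E$, and the $\ell_g$ normalize it because $L$
normalizes $T$. By Theorem~\ref{thm:brace}, the soluble group $F\wr E$ is the
additive group of a skew brace whose multiplicative group maps onto $L$.

\begin{thebibliography}{99}

\bibitem{BEPP}
A. Ballester-Bolinches, R. Esteban-Romero, P. P\'erez-Altarriba and
V. P\'erez-Calabuig,
\emph{Categories of skew left braces and trifactorised groups},
arXiv:2501.16089 (2025).

\bibitem{BL}
E. Brown and N. Loehr,
\emph{Why is $\PSL(2,7)\cong\GL(3,2)$?},
Amer. Math. Monthly \textbf{116} (2009), 727--732.

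\bibitem{Byott2015}
N.~P. Byott,
\emph{Solubility criteria for Hopf--Galois structures},
New York J. Math. \textbf{21} (2015), 883--903.

\bibitem{Byott2024}
N.~P. Byott,
\emph{On insoluble transitive subgroups in the holomorph of a finite soluble
group}, J. Algebra \textbf{638} (2024), 1--31.

\bibitem{Damele}
M. Damele,
\emph{Determinant characters and multiplicative solubility of finite skew
braces}, arXiv:2610.28420 (2026).

\bibitem{DFT}
M. Di Matteo, M. Ferrara and M. Trombetti,
\emph{A counterexample to Byott's conjecture for finite skew braces},
arXiv:2607.22795 (2026).

\bibitem{GN}
I. Gorshkov and T. Nasybullov,
\emph{Finite skew braces with solvable additive group},
J. Algebra \textbf{574} (2021), 172--183.

\bibitem{GP}
C. Greither and B. Pareigis,
\emph{Hopf Galois theory for separable field extensions},
J. Algebra \textbf{106} (1987), 239--258.

\bibitem{GV}
L. Guarnieri and L. Vendramin,
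\emph{Skew braces and the Yang--Baxter equation},
Math. Comp. \textbf{86} (2017), 2519--2534.

\bibitem{Huppert}
B. Huppert,
\emph{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{Kourovka}
E.~I. Khukhro and V.~D. Mazurov (eds.),
\emph{Unsolved Problems in Group Theory: The Kourovka Notebook},
21st ed., Novosibirsk, 2026.

\bibitem{Nasybullov}
T. Nasybullov,
\emph{Connections between properties of the additive and the multiplicative
groups of a two-sided skew brace},
J. Algebra \textbf{540} (2019), 156--167.

\bibitem{SV}
A. Smoktunowicz and L. Vendramin,
\emph{On skew braces (with an appendix by N. Byott and L. Vendramin)},
J. Comb. Algebra \textbf{2} (2018), 47--86.

\bibitem{TQ}
C. Tsang and C. Qin,
\emph{On the solvability of regular subgroups in the holomorph of a finite
solvable group}, Int. J. Algebra Comput. \textbf{30} (2020), 253--265.

\bibitem{Vendramin}
L. Vendramin,
\emph{Problems on skew left braces},
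Adv. Group Theory Appl. \textbf{7} (2019), 15--37.

\end{thebibliography}
\end{document}
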